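\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mo}{\Mm^o}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dF}{\ensuremath{F_\sigma^{\mathrm{def}}}}
\newcommand{\NIP}{\ensuremath{\mathrm{NIP}}}
\newcommand{\NTP}{\ensuremath{\mathrm{NTP}_2}}
\newcommand{\TP}{\ensuremath{\mathrm{TP}_2}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

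\title{A short proof of constructibility for \NTP{} open cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finite Boolean combinations of closed sets are called constructible. And\'ujar Guerrero proved that, in the open core of an \NTP{} definably $\sigma$-compact uniform structure, all definable sets are constructible and all definable functions are generically and piecewise continuous. We derive both theorems from one short finite construction, which thickens the successive differences of a chain of closed sets into a row of a \TP{} array. The proof is self-contained and takes place in the given structure. It uses no saturated models, type-definable sets or Baire category theorem.
\end{abstract}

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45, 03C64 (Primary); 54H05 (Secondary).}

\section{Introduction}

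This note concerns the topological consequences of Shelah's combinatorial dividing lines, a subject developed in~\cite{DG17, HW18, Wal22, AG26}. A combinatorially tame structure may define a dense and codense set, as $(\R,<,+,\Q)$ does. One therefore looks for topological tameness in the \emph{open core} $\Mo$ of a structure $\Mm$, the reduct generated by its definable closed sets~\cite{MS99, DMS10}.

Walsberg~\cite{Wal22} showed that, in the open core of an \NIP{} expansion of $(\R,<,+)$, no definable set is dense and codense in a nonempty definable set. And\'ujar Guerrero then obtained a stronger conclusion in a much wider setting. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{thmA}[{\cite[Theorem A]{AG26}}]\label{thm:A}
If a uniform structure $\Mm$ is \NTP{} and definably $\sigma$-compact, then every set definable in $\Mo$ is constructible. This covers all \NTP{} structures of the following two kinds:
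\begin{enumerate}
\item definably complete expansions of ordered groups, among them the expansions of $(\R,<,+)$;
\item expansions of $(\Q_p,+,\cdot)$, where $p$ is a prime.
\end{enumerate}
\end{thmA}

Dougherty and Miller~\cite{DM01} showed that a definable constructible set is a Boolean combination of definable closed sets. So the theorem may also be read as a statement about the reduct generated by the definable constructible sets. More recently, Hieronymi and Walsberg~\cite{HW26} proved Miller's conjecture: if an expansion of the real field does not define $\Z$, then every subset of $\R$ definable in its open core has interior or is nowhere dense. Their hypothesis is too weak to give constructibility, and the proof in~\cite{AG26} is the only earlier proof of Theorem~\ref{thm:A} that we know.

The difficulty in Theorem~\ref{thm:A} is to show that the union $X$ of an upward directed definable family $\Cc$ of closed sets is constructible. In~\cite{AG26} this takes three steps. If $X$ is not constructible, then by~\cite{DM01} none of its iterated frontiers is empty. In an $\omega_1$-saturated extension, these frontiers yield a type-definable set $Z$ in which $X$ is dense and codense. This contradicts a Baire category theorem for arbitrary subsets of \NTP{} uniform structures. That theorem, which extends~\cite[Theorem 4.1]{Wal22}, is proved with an array whose rows are annuli
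\[
U_j[C]\setminus U_{j+1}[C], \qquad U_1\supseteq U_2\supseteq\cdots,
\]
around a set $C\in\Cc$ that is nowhere dense in $Z$. The entourages $U_j$ are chosen recursively so that all paths through the array keep nonempty interior in $Z$.

We replace the three steps by a single construction, Lemma~\ref{lem:main}, in which the entourage is fixed and the closed set varies. Our rows are the interiors of
\[
U[C_j]\setminus U[C_{j-1}], \qquad C_0\subseteq C_1\subseteq\cdots.
\]
The differences $C_j\setminus C_{j-1}$ are automatically disjoint, directedness makes them meet all previous paths, and one entourage chosen at the end thickens them into open sets. Nothing has to be dense or nowhere dense, so there is no set $Z$ to produce. The outcome is an explicit expression for $X$ as a finite union of differences of definable closed sets. The same lemma gives the second main theorem of~\cite{AG26} in a few lines, where the original proof needs a further saturation argument.

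\begin{thmA}[{\cite[Theorem B]{AG26}}]\label{thm:B}
Let $\Mm$ be as in Theorem~\ref{thm:A}, and let $f:X\to M^e$ be definable in $\Mo$. Starting from $X_0=X$, obtain $X_{i+1}$ by taking the points at which $f|_{X_i}$ is discontinuous and forming their closure in $X_i$. Then:
\begin{enumerate}
\item for $i<j$, the interior of $X_j$ in $X_i$ is empty;
\item $X_n=\emptyset$ for some $n$.
\end{enumerate}
\end{thmA}

Several ideas below come from earlier work. Reducing Theorem~\ref{thm:A} to directed unions of closed sets is the strategy of~\cite{AG26}, which follows~\cite{MS99, DMS10}. Building arrays row by row from uniform neighborhoods is done in~\cite{Wal22, AG26}. In particular, \cite[Lemma 8.1]{AG26} also adds rows while moving up a chain of sets, but it uses a new formula for each row and is applied to strong structures. The iteration in Proposition~\ref{prop:cons} is modeled on Hausdorff's residues~\cite{Hau14}.

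Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:ntp} contains the main lemma, which is the only place where \NTP{} is invoked directly. In Section~\ref{sec:compact} we deduce Theorems~\ref{thm:A} and~\ref{thm:B}, and in Section~\ref{sec:examples} we check the two special cases in Theorem~\ref{thm:A}. No result from the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model-theoretic conventions}

We work in a structure $\Mm$ with universe $M$, and definitions may use parameters. A \emph{definable family} consists of the fibers of one definable set, indexed by a nonempty definable set. A family is \emph{upward directed} if any two members lie in a common member, and \emph{downward directed} if any two members contain a common member.

\subsection{Neostability}

Let $\Ss$ be a family of subsets of $M^d$. By an \emph{$n\times m$ array from $\Ss$} we mean sets $S_{i,j}\in\Ss$, for $1\le i\le n$ and $1\le j\le m$, such that the sets in each row $S_{i,1},\dots,S_{i,m}$ are pairwise disjoint. Its \emph{paths} are the finitely many sets
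\[
S_{1,\eta(1)}\cap\dots\cap S_{n,\eta(n)}, \qquad \eta:\{1,\dots,n\}\to\{1,\dots,m\}.
\]
The array with no rows has the single path $M^d$.

The structure $\Mm$ has \TP{} if some definable family admits, for all $n,m\geq 1$, an $n\times m$ array with all paths nonempty. Otherwise it is \NTP{}. The usual definition of \TP{} allows $k$-inconsistent rows for a fixed $k$. It is equivalent to this one, but we need only the trivial fact that disjoint rows are the case $k=2$.

\subsection{Topological conventions and uniform structures}

We write $\cl$ and $\inte$ for closure and interior in the ambient space $M^d$. A set is \emph{constructible} if it lies in the Boolean algebra generated by the closed sets.

From now on $\Mm$ is a \emph{uniform structure}. That is, we are given a downward directed definable family $\Bb$ of symmetric subsets of $M^2$, whose intersection is the diagonal, such that each $V\in\Bb$ contains $U\circ U$ for some $U\in\Bb$. Applying its members coordinatewise gives a family $\Bb_d$ with the same properties on $M^d$, whose members we call \emph{entourages}. For $U\in\Bb_d$ put $U[x]=\{y:(x,y)\in U\}$ and $U[A]=\bigcup_{x\in A}U[x]$.

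The sets $U[x]$ form a neighborhood basis at $x$ for a Hausdorff topology on $M^d$, which is the product of the topologies on the factors. In particular $A\subseteq\inte U[A]$. Closures and interiors of definable sets are definable, uniformly in families. We use the following separation property.
\begin{equation}\label{eq:sep}
\text{If $P$ is finite, $C$ is closed and $P\cap C=\emptyset$, then $U[P]\cap U[C]=\emptyset$ for some $U\in\Bb_d$.}
\end{equation}
Indeed, take $V$ with $V[P]\cap C=\emptyset$, and then $U$ with $U\circ U\subseteq V$.

An \emph{exhaustion} of $X\subseteq M^d$ is an upward directed definable family of closed subsets of $M^d$ with union $X$. As in~\cite{AG26}, a set that has an exhaustion is called $\dF$.

A definable set $K$ is \emph{definably compact} if every downward directed definable family of nonempty relatively closed subsets of $K$ has a common point (see~\cite{Joh18}). The structure $\Mm$ is \emph{definably $\sigma$-compact} if $M$ is the union of an upward directed definable family of definably compact sets.

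\section{\texorpdfstring{$\dF$ sets in \NTP{} uniform structures}{Definably F-sigma sets in NTP2 uniform structures}}\label{sec:ntp}

In this section $\Mm$ is \NTP{} and $\Cc$ is an exhaustion of a set $X\subseteq M^d$. For $Y\subseteq X$, consider the closed set
\[
Y^*=\bigcap_{C\in\Cc}\cl(Y\setminus C).
\]
Thus $x\notin Y^*$ exactly when, near $x$, the set $Y$ is contained in a single member of $\Cc$. For example, if $X=(0,1]\subseteq\R$ is exhausted by the intervals $[t,1]$, then $X^*=\{0\}$. If $Y$ is definable, then so is $Y^*$.

\begin{lemma}\label{lem:main}
For some $n$, there are no nonempty sets $Y_0,\dots,Y_n\subseteq X$ with $Y_{i+1}\subseteq Y_i^*$ for all $i<n$.
\end{lemma}

\begin{proof}
All arrays are taken from the definable family of open sets
\[
\inte\big(U[C']\setminus U[C]\big), \qquad C,C'\in\Cc,\ U\in\Bb_d.
\]
By \NTP{}, fix $n$ and $m$ such that every $n\times m$ array has an empty path. We prove the following for every $Y\subseteq X$.
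\begin{quote}
If all paths of a $k\times m$ array meet $Y^*$, then a row can be added so that all paths of the new array meet $Y$.
\end{quote}
This suffices. Given $Y_0,\dots,Y_n$ as in the statement, start from the array with no rows, whose path meets $Y_n$. Taking $Y=Y_{n-1},\dots,Y_0$ in turn, we reach an $n\times m$ array whose paths all meet $Y_0$, a contradiction.

So suppose that all paths meet $Y^*$. Being open, they all meet $Y\setminus C$ for every $C\in\Cc$. Take any $C_0\in\Cc$. For $j=1,\dots,m$, choose a finite set $P_j\subseteq Y\setminus C_{j-1}$ that meets every path, and then, by directedness, choose $C_j\in\Cc$ containing $C_{j-1}\cup P_j$. By~\eqref{eq:sep} and directedness of $\Bb_d$, a single entourage $U$ satisfies $U[P_j]\cap U[C_{j-1}]=\emptyset$ for all $j$. The new row is
\[
S_j=\inte\big(U[C_j]\setminus U[C_{j-1}]\big), \qquad j=1,\dots,m.
\]
These sets are pairwise disjoint because the sets $U[C_j]$ increase. Moreover $P_j\subseteq\inte U[P_j]\subseteq S_j$. Hence, for every old path $W$, the new path $W\cap S_j$ contains a point of $P_j\subseteq Y$.
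\end{proof}

\begin{proposition}\label{prop:cons}
The set $X$ is a Boolean combination of definable closed sets.
\end{proposition}

\begin{proof}
Put $Y_0=X$ and $Y_{i+1}=Y_i\cap Y_i^*$. These sets are definable and decreasing, so Lemma~\ref{lem:main} gives $Y_n=\emptyset$ for some $n$. We claim that
\[
X=\bigcup_{i<n}\big(\cl(Y_i)\setminus Y_i^*\big).
\]
Each point of $X$ lies in $Y_i\setminus Y_{i+1}=Y_i\setminus Y_i^*$ for some $i<n$. Conversely, let $x\in\cl(Y_i)\setminus Y_i^*$. Then $x\notin\cl(Y_i\setminus C)$ for some $C\in\Cc$, and so $x\in\cl(Y_i\cap C)\subseteq C\subseteq X$.
\end{proof}

\begin{remark}\label{rem:baire}
For constant sequences, Lemma~\ref{lem:main} says that $Y\subseteq Y^*$ forces $Y=\emptyset$. In other words, for every nonempty $Y\subseteq X$, some member of $\Cc$ has nonempty interior in $Y$. This recovers the Baire category theorem of~\cite[Proposition 5.2]{AG26}. On the other hand, our rows rely on directedness, so they do not replace the annuli in the treatment of Shelah expansions in~\cite[Section 6]{AG26}.
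\end{remark}

\section{\texorpdfstring{Definably $\sigma$-compact structures}{Definably sigma-compact structures}}\label{sec:compact}

We now show that projections have exhaustions. This part is standard (compare \cite[Lemmas 3.5, 4.6 and 4.7]{AG26}). In place of the theory of products and images of definably compact sets, we need only the definable form of Kuratowski's closed projection theorem. Let $\pi:M^{d+e}\to M^d$ be the projection to the first $d$ coordinates.

\begin{lemma}\label{lem:closed}
If $A\subseteq M^{d+e}$ is definable and closed, and $K\subseteq M$ is definably compact, then $\pi(A\cap(M^d\times K^e))$ is closed.
\end{lemma}

\begin{proof}
Projecting one coordinate at a time, we may assume that $e=1$. Let $a$ lie in the closure of the projection. For $U\in\Bb_d$, the set
\[
T_U=\{t\in K : (x,t)\in A\text{ for some }x\in U[a]\}
\]
is nonempty, and it shrinks with $U$. By definable compactness, some $t\in K$ lies in every $\cl(T_U)$. Then every neighborhood of $(a,t)$ meets $A$, so $(a,t)\in A$.
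\end{proof}

\begin{lemma}\label{lem:proj}
Let $\Mm$ be definably $\sigma$-compact, and let $G\subseteq M^{d+e}$ be a Boolean combination of definable closed sets. Then $\pi(G)$ has an exhaustion $\Cc$. If $G$ is the graph of a function $f:\pi(G)\to M^e$, then $\Cc$ can be chosen with $f|_C$ continuous for every $C\in\Cc$.
\end{lemma}

\begin{proof}
Write $G=\bigcup_{i\le k}(A_i\setminus B_i)$ with $A_i,B_i$ definable and closed. The closed sets
\[
G_U=\bigcup_{i\le k}\big(A_i\setminus\inte U[B_i]\big), \qquad U\in\Bb_{d+e},
\]
lie in $G$, grow as $U$ shrinks, and cover $G$ by~\eqref{eq:sep}. Let the family $\Kk$ witness definable $\sigma$-compactness. The sets
\[
C_{U,K}=\pi\big(G_U\cap(M^d\times K^e)\big), \qquad U\in\Bb_{d+e},\ K\in\Kk,
\]
form an upward directed definable family with union $\pi(G)$. They are closed by Lemma~\ref{lem:closed}.

Suppose that $G$ is the graph of $f$, and let $E\subseteq M^e$ be definable and closed. The preimage of $E$ under $f|_{C_{U,K}}$ is closed, by Lemma~\ref{lem:closed} with $A=G_U\cap(M^d\times E)$. Since the definable open sets form a basis, $f|_{C_{U,K}}$ is continuous.
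\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Give $\Mo$ a predicate for each definable closed set. Its atomic formulas, with parameters, then define closed sets; for equalities this is the Hausdorff property. By Lemma~\ref{lem:proj} and Proposition~\ref{prop:cons}, the Boolean combinations of definable closed sets are stable under projection. By induction on formulas, they include every set definable in $\Mo$. Cases (1) and (2) follow from Lemma~\ref{lem:examples} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By the preceding proof, Lemma~\ref{lem:proj} applies to the graph of $f$. Let $\Cc$ be the resulting exhaustion of $X$. If $x\in X_i\setminus X_i^*$, then some $C\in\Cc$ contains a neighborhood of $x$ in $X_i$, so $f|_{X_i}$ is continuous at $x$. As $X_i^*$ is closed, this gives $X_{i+1}\subseteq X_i^*$, and (2) follows from Lemma~\ref{lem:main}.

For (1), let $i<j$, and let $W$ be an open set such that $Y=W\cap X_i$ is contained in $X_j$. Since $X_j\subseteq X_i^*$, every $C\in\Cc$ satisfies
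\[
Y\subseteq W\cap\cl(X_i\setminus C)\subseteq\cl(Y\setminus C).
\]
Thus $Y\subseteq Y^*$, and Lemma~\ref{lem:main}, applied to the constant sequence, gives $Y=\emptyset$.
\end{proof}

\section{\texorpdfstring{Definably complete and $p$-adic structures}{Definably complete and p-adic structures}}\label{sec:examples}

An expansion of an ordered group is \emph{definably complete} if every nonempty bounded definable subset of the group has a supremum, and hence also an infimum. Every expansion of $(\R,<,+)$ is of this kind. The following is known \cite[Corollary 4.9 and Lemma 7.2]{AG26}, and we prove it for completeness.

\begin{lemma}\label{lem:examples}
Definably complete expansions of ordered groups, and expansions of $(\Q_p,+,\cdot)$, are definably $\sigma$-compact uniform structures in their usual topologies.
\end{lemma}

\begin{proof}
In an ordered group, the entourages are given by $|x-y|<\varepsilon$ for $\varepsilon>0$. The intervals $[a,b]$ form an upward directed definable cover, so it suffices to show that they are definably compact. Let $\Dd$ be a downward directed definable family of nonempty closed subsets of $[a,b]$. By definable completeness each $D\in\Dd$ has a maximum, and $s=\inf\{\max D: D\in\Dd\}$ exists. For any $D_0\in\Dd$, directedness gives
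\[
s=\inf\{\max D : D\in\Dd,\ D\subseteq D_0\}.
\]
This is the infimum of a nonempty subset of the closed set $D_0$, so $s\in D_0$. Hence $s\in\bigcap\Dd$.

In $\Q_p$ we use a variant of Julia Robinson's definition of $\Z_p$. If $x\in\Z_p$, then $1+p^3x^4$ is a square by Hensel's lemma. If $x\notin\Z_p$, then it has odd valuation and is not a square. So the sets $a\Z_p$, for $a\neq 0$, form a definable chain covering $\Q_p$, and the conditions $x-y\in a\Z_p$ give the entourages. Each $a\Z_p$ is compact, and therefore definably compact in every expansion.
\end{proof}

\end{document}
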